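# A lower bound on the number of many-body resonances in a nearest-neighbour spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy scales of resonances in strongly disordered spin chains are expected to follow a power law, with exponent $\ln2/\ln(1/J)$ at weak interaction $J$. This expectation rests on numerics and on counting arguments that neglect interference. We prove the power law as a lower bound, with this exponent to leading order, for a nearest-neighbour Ising chain in a random tilted field. The bound is uniform in the system size and assumes neither localisation nor any property of the level statistics. It requires a heavy power-law tail of weak bonds, whose weight can be arbitrarily small. The main step, which also applies to uniform bonds, shows that a localised block of $r$ spins has $2^r$ transitions per eigenstate with amplitude $J^r$, on a logarithmic scale and to all orders in $J$. As a consequence the spectral function is unbounded at low frequency, and the fidelity susceptibility has a heavier tail than Poisson statistics alone would give.

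## I. Introduction

An isolated system of interacting spins need not reach equilibrium. With strong disorder it can instead be many-body localised (MBL) [1,2], and its slow dynamics is then attributed to resonances between spin configurations. In an Anderson insulator the number of resonances above a given energy grows only as a power of the logarithm of that energy. With interactions many spins can rearrange together, and the growth is expected to be a power law [3–6].

Garratt and Roy [7] expressed this idea through the matrix elements $z_{j,nm}$ of a local spin and the level separations $\omega_{nm}$. They identified $\Omega=|z_{j,nm}\omega_{nm}|$ with the gap of an avoided crossing, and proposed the distribution $p_\Omega\sim2^{-L}\Omega^{-1-\zeta/\zeta_c}$. Here $\zeta_c=1/\ln2$ and $e^{-1/\zeta}\propto J$, so that $\zeta/\zeta_c\simeq\ln2/\ln(1/J)$. Their evidence was exact diagonalisation of up to 14 spins, together with an argument that assigns the energy $e^{-r/\zeta}$ to each of $2^r$ processes of length $r$.

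The difficulty with this argument is that a long process has an amplitude made of many terms with different signs. Keeping only the lowest order, as in the forward approximation [8], is uncontrolled at fixed $J$ and large $r$. Cancellations can also be exact, as they are in chains that map to free fermions.

Rigorous work has mostly bounded such amplitudes from above. Localisation has been proved under an assumption on level spacings [9–11], and without it for an Ising chain with heavy-tailed weak bonds [11]. Rare localised regions exist unconditionally [12]. Lower bounds are known for nested commutators in Ising chains [13,14], but these use the positivity of all paths and concern high frequencies. We know of no proof that a nearest-neighbour chain has a power-law number of resonances.

In this work we give such a proof, using the existence theorem of Ref. [12] as our one input on localisation. We first study amplitudes at a complex frequency, where there are no small denominators. A fractional moment then obeys a recursion whose errors are small relative to the leading term at every site. Analyticity carries the resulting bound to real frequencies, and then to the gaps of avoided crossings.

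Section II defines the model and states the theorem. Section III introduces localised blocks, and Sec. IV counts their transitions. In Sec. V we convert these transitions into avoided crossings, and in Sec. VI we complete the proof. Section VII treats the fidelity susceptibility and Sec. VIII is a summary. Technical steps are proved in the appendices.

## II. Local resonances

We consider the mixed-field Ising chain, written with the field along $z$:

$$
H=\frac12\sum_{j=1}^Lh_j\sigma_j+\sum_{j=1}^{L-1}J_jO_jO_{j+1},\qquad O_j=\cos\varphi\,\sigma_j+\sin\varphi\,\sigma_j^x. \tag{1}
$$

Here $\sigma_j\equiv\sigma^z_j$. The tilt $0<\varphi<\pi/2$ is fixed, and its excluded endpoints are the classical chain and the free-fermion chain. The fields are independent and uniform on $[1,4]$. The bonds are $J_j=Jg_j$, where the $g_j\in(0,1]$ are identically distributed and independent of one another and of the fields.

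We say that the chain has *weak bonds of index* $a$ if, for some $c_g,g_*>0$,

$$
\mathrm{Prob}(g_j\in dg)\ge c_g\,g^{a-1}dg\qquad(0<g<g_*). \tag{2}
$$

Spins at Poisson-distributed positions with exponentially decaying interactions have this property. So does a uniform chain in which an arbitrarily small fraction of the bonds is redrawn from the density $ag^{a-1}$.

Write $\omega_{nm}=E_n-E_m$, $z_{j,nm}=\langle n|\sigma_j|m\rangle$ and $\Omega_{j,nm}=|z_{j,nm}\omega_{nm}|$. With angular brackets for the disorder average, we count resonances in two ways:

$$
\mathcal N_j(\epsilon)=\Big\langle2^{-L}\sum_{nm}\min\Big(1,\frac{\Omega_{j,nm}^2}{\epsilon^2}\Big)\Big\rangle,\qquad
\mathcal R_j(\epsilon)=\Big\langle2^{-L}\sum_{|\omega_{nm}|\ge\epsilon}\frac{|z_{j,nm}|^2}{|\omega_{nm}|}\Big\rangle. \tag{3}
$$

The first is the cumulative form of $2^Lp_\Omega$, with a soft cutoff. The second counts avoided crossings with gap above $\epsilon$. Indeed, a two-level crossing at detuning $\Delta$ has $\omega^2=\Delta^2+\Omega^2$ and $|z|=\Omega/|\omega|$, so that $\int d\Delta\,|z|^2/|\omega|=2$ whatever its gap. The theory of Ref. [7] predicts that both counts scale as $\epsilon^{-\zeta/\zeta_c}$.

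**Theorem 1.** *For every $\delta>0$ there is an $a>0$ with the following property. Fix $\varphi$ and a bond distribution with weak bonds of index $a$. For each sufficiently small $J$ there is an $\epsilon_0>0$, independent of $L$ and $j$, such that*

$$
\mathcal N_j(\epsilon)\ge\epsilon^{-\theta},\qquad\mathcal R_j(\epsilon)\ge\epsilon^{-\theta},\qquad\theta=(1-\delta)\frac{\ln2}{\ln(1/J)}. \tag{4}
$$

*This holds for all $\epsilon<\epsilon_0$ and all sites at least $K_0\ln(1/\epsilon)/\ln(1/J)$ from the ends of the chain, where $K_0$ is an absolute constant.*

Below we take $\delta<1/10$. Constants $C,c>0$ may depend on $\delta$, $\varphi$, the bond distribution and auxiliary parameters, but not on $J$, on lengths or on the realisation. The symbol $o(1)$ denotes a quantity that vanishes as $J\to0$, uniformly in lengths and realisations. Auxiliary parameters are chosen first, then $J$ is taken small, and finally the length $r$ is taken large.

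## III. Localised blocks

Consider a block of consecutive spins with open ends. We call it *localised* if a unitary $U$ diagonalises its Hamiltonian in the $\sigma$ basis, and every operator $A$ on a single site $j$ satisfies

$$
U^\dagger AU=A+\sum_{d\ge1}A_d,\qquad\|A_d\|\le J^{c_1d}\|A\|, \tag{5}
$$

with $A_d$ supported within distance $d$ of $j$.

**Lemma 2.** *There are absolute constants $c_1,c_2\in(0,1)$ such that, for small $J$ and any fixed bonds $0\le J_j\le J$, a block of $\ell$ spins is localised with probability at least $\exp(-J^{c_2}\ell)$.*

This follows from Ref. [12], as we show in Appendix A. The probability is exponentially small, but at a rate far below the entropy $\ln2$ per spin that we will gain.

Eigenstates of a localised block are labelled by configurations $n=(n_j)$ with $n_j=\pm1$. By Eq. (5), the operator $U^\dagger HU-h_j\sigma_j/2$ commutes with the Pauli matrices at $j$ up to $o(1)$. Changing $n_j$ from $-1$ to $1$ therefore raises the energy by $h_j+o(1)$.

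## IV. Resonance counting

Take a block with sites $1,\dots,r$, and let $\mathcal L=[H,\,\cdot\,]$. Define

$$
X=(\mathcal L+\nu)^{-1}O_1,\qquad S_j=[X,O_j],\qquad T(\nu)=S_r.
$$

In the eigenbasis,

$$
T_{nm}(\nu)=\sum_l\left[\frac{O_{1,nl}O_{r,lm}}{\nu+\omega_{nl}}-\frac{O_{r,nl}O_{1,lm}}{\nu+\omega_{lm}}\right]. \tag{6}
$$

This is the Kramers–Heisenberg amplitude for absorbing energy $\nu$ at one end, emitting at the other, and rearranging the spins in between.

**Proposition 3.** *Fix $\delta,g_0,\Gamma>0$. The following hold for small $J$ and large $r$.*

*(i) Every block has $\|T(\nu)\|\le C^rJ^{r-1}$ for $\mathrm{Im}\,\nu\ge\Gamma$, where $C$ depends only on $\Gamma$.*

*(ii) Every localised block with all $g_j\ge g_0$ has at least $2^{(2-\delta)r}$ ordered pairs $(n,m)$ with $|\omega_{nm}|\le5/2$ and $|T_{nm}(i)|\ge(cJ)^r$.*

There are only $4^r$ pairs in total. The proposition thus fixes both the number of amplitudes and their size on a logarithmic scale. It does not use Eq. (2).

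*Proof.* We treat the equation of motion as a hopping problem in operator space, as in Ref. [8], but retain all its terms. Let $\sigma^0=\sigma$, let $\sigma^{\pm1}$ be the raising and lowering operators, and write $O=\sum_\alpha o_\alpha\sigma^\alpha$. Set $R_j^\alpha=[X,\sigma_j^\alpha]$, so that $S_j=\sum_\alpha o_\alpha R_j^\alpha$.

For $j\ge2$ we have $(\mathcal L+\nu)R_j^\alpha=[X,\mathcal L\sigma_j^\alpha]$, which is the exact identity

$$
\begin{aligned}
(\mathcal L+\nu-\alpha h_j)R_j^\alpha={}&(J_{j-1}S_{j-1}+J_jS_{j+1})[O_j,\sigma_j^\alpha]\\
&+(J_{j-1}O_{j-1}+J_jO_{j+1})\big[X,[O_j,\sigma_j^\alpha]\big].
\end{aligned} \tag{7}
$$

Here $J_r=0$ and $S_{r+1}=0$. The last commutator is a linear combination of the $R_j^\beta$.

We apply Eq. (7) at $\nu=i$ using a fractional moment, in the spirit of Ref. [15]. For a matrix $B$ in the eigenbasis and fixed $0<p<1$, define its mass

$$
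M(B)=2^{-r}\sum_{nm}|B_{nm}|^p .
$$

The mass is subadditive, and is not increased by $(\mathcal L+i-\alpha h_j)^{-1}$.

The operator $A_d$ in Eq. (5) has at most $2^{2d+1}$ entries in each row and column, and $\sum_d2^{2d+1}J^{c_1pd}=o(1)$. Multiplying $B$ on either side by a single-site operator therefore increases its mass by at most a constant factor. Replacing that operator by the bare matrix $A$, acting on the labels, makes an error of mass $o(1)M(B)$.

Let $M_j=\sum_\alpha M(R_j^\alpha)\ge M(S_j)$. Equation (7) gives

$$
M_j\le CJ^p\,[M(S_{j-1})+M_j+M(S_{j+1})].
$$

Induction from $j=r$ downwards yields

$$
M(S_{j+1})\le M(S_j)\le M_j\le CJ^pM(S_{j-1}). \tag{8}
$$

The same induction works in operator norm for any block, because $\|(\mathcal L+w)^{-1}B\|\le\|B\|/\mathrm{Im}\,w$. This proves (i).

By Eq. (8), the terms in Eq. (7) other than the one containing $S_{j-1}$ have mass at most $CJ^{2p}M(S_{j-1})$. The Jacobi identity gives $[S_{j-1},\sigma_j^\alpha]=[R_j^\alpha,O_{j-1}]$, which has mass $o(1)M(S_{j-1})$. We can thus average $S_{j-1}$ over conjugation by the identity and the three bare Pauli matrices at $j$, with an error of mass $o(1)M(S_{j-1})$. The result is a matrix $S'\otimes1$ that is trivial on the label $j$.

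Up to an error of mass $o(1)J^pM(S_{j-1})$, we conclude that

$$
S_{j,nm}=J_{j-1}\,S'_{\bar n\bar m}\,\xi_{n_jm_j}(\omega_{nm}+i),
$$

where the bars omit site $j$. The single-site factor is $\xi(w)=\sum_\alpha o_\alpha[O,\sigma^\alpha]/(w-\alpha h_j)$, with entries

$$
\xi_{ss}(w)=-\frac{2sh_j\sin^2\varphi}{w^2-h_j^2},\qquad
\xi_{s,-s}(w)=\frac{h_j\sin2\varphi}{w(w-sh_j)}. \tag{9}
$$

At $w=\omega+i$, all four moduli lie between constant multiples of $(1+|\omega|)^{-2}$. Each spin can therefore either flip or stay. For free fermions $\sin2\varphi=0$, and this branching is lost.

To follow the frequency, define

$$
\mu_j[\psi]=(J_1\cdots J_{j-1})^{-p}\,2^{-r}\sum_{nm}|S_{j,nm}|^p\,\psi(\omega_{nm}).
$$

We use $\big||x|^p-|y|^p\big|\le|x-y|^p$, the bound $J_{j-1}\ge g_0J$, and the flip energies from Sec. III. For any $\psi$ whose bound and Lipschitz constant are independent of $J$, these give

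$$
\mu_j[\psi]=\mu_{j-1}[\mathcal T_j\psi]+o(1)\,\mu_{j-1}[1], \tag{10}
$$

$$
\mathcal T_j\psi(\omega)=\frac12\sum_{s,s'=\pm1}|\xi_{ss'}(\omega'+i)|^p\,\psi(\omega'),\qquad\omega'=\omega+\frac{s-s'}2h_j .
$$

The factor $1/2$ arises because each entry of $S'$ appears twice in $S'\otimes1$.

For small $p$, each step of Eq. (10) nearly doubles the mass, provided that the mass does not drift to high frequency. Appendix B rules out this drift. It shows that, for any fixed $k\ge2$ and sufficiently small $p$,

$$
\mu_r[\mathbf 1_{|\omega|\le5/2}]\ge c\,2^{(1-5/k)r}. \tag{11}
$$

By (i), the ratios $|T_{nm}(i)|/(J_1\cdots J_{r-1})$ are at most $C_1^r$, with $C_1$ independent of $k$ and $p$. Ratios below $2^{-r/p}$ contribute at most one to Eq. (11). The number of remaining pairs with $|\omega_{nm}|\le5/2$ is therefore at least

$$
2^r\big(c\,2^{(1-5/k)r}-1\big)C_1^{-pr}.
$$

Choosing $k>10/\delta$, and then $p$ small enough that $C_1^p<2^{\delta/2}$, proves (ii). ∎

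This already has a consequence for uniform bonds, $J_j=J$. Take $r=L$ and let $I_n=\sum_m|O_{1,nm}|^q$ with $0<q<1$. Equation (6) bounds $\sum_{nm}|T_{nm}(i)|^q$ by $2\sum_lI_lI_l'$, where $I'$ is the same sum for $O_L$. Lemma 2 and the reflection symmetry of the ensemble then give

$$
\Big\langle2^{-L}\sum_nI_n^2\Big\rangle\ge\tfrac12\,e^{-J^{c_2}L}\,2^{(1-\delta)L}(cJ)^{qL}. \tag{12}
$$

For small $J$ this grows exponentially with $L$ whenever $q\le(1-2\delta)\ln2/\ln(1/J)$. To leading order, this is the threshold at which the power law of Ref. [7] makes the $q$-th moment diverge.

## V. Parametric dynamics

We now turn these amplitudes into avoided crossings. The first step is to return to real frequencies. Like the lower bounds on Lyapunov exponents in Ref. [16], it uses subharmonicity.

**Lemma 4.** *For each pair in Proposition 3(ii) there is a set $\mathcal F_{nm}$ of real $\nu$, of measure at least $c$, on which $|T_{nm}(\nu)|\ge J^{(1+\delta)r}$ and both $\nu$ and $\nu+\omega_{nm}$ lie in $[1.1,3.9]$.*

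The proof is in Appendix C.

Consider a segment made of five consecutive parts: a buffer of $b$ spins, a probe spin $u$, a core of $r$ spins, a probe spin $v$, and a second buffer of $b$ spins. Set

$$
K=\lceil100/c_1\rceil,\quad b=Kr,\quad\ell=r+2b+2,\quad\rho=2^{-6\ell},\quad\eta=\rho^3 .
$$

Choose $g_0$ so that $\mathrm{Prob}(g_j\ge g_0)\ge2^{-\delta}$. Let $\mathcal E$ be the event that:

- the core and both buffers are localised;
- all core bonds have $g_j\ge g_0$;
- the joint spectrum of the three decoupled blocks has no gap below $\rho$.

Appendix D shows that $\mathrm{Prob}(\mathcal E)\ge2^{-2\delta r}$. We work on this event.

Write the four bonds adjacent to the probes, from left to right, as $ty_1,\dots,ty_4$. We restrict to $y_1=1$, $y_2,y_3,y_4\in[1,2]$ and $t\in[\eta,2\eta]$. Their contribution to the Hamiltonian is $tV$, with $\|V\|\le7$.

For a pair $(n,m)$ from Proposition 3(ii), and any eigenstate of the buffers, define the states at $t=0$

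$$
|1\rangle=|\uparrow_u,n,\downarrow_v\rangle,\qquad|2\rangle=|\downarrow_u,m,\uparrow_v\rangle .
$$

Their energies differ by $\Delta=h_u+\omega_{nm}-h_v$. We take $h_u\in\mathcal F_{nm}$ and use $h_v$ to tune $\Delta$ through zero.

At $\Delta=0$, every other level with antiparallel probes is at least $\rho$ away. A level with parallel probes is separated from the pair by $\pm h_u$ plus a constant. Removing a set of measure $C2^\ell\rho$ from $\mathcal F_{nm}$ therefore isolates the pair by $\rho$ from all other levels.

Analytic perturbation theory [17] now gives an exact $2\times2$ effective Hamiltonian. It is analytic and bounded by $C\rho$ for complex $|t|,|\Delta|\le c\rho$. The transformation that produces it is unitary for real parameters, and differs from the identity by $O((|t|+|\Delta|)/\rho)$.

Let $D$ be the difference of its diagonal entries and $f$ its off-diagonal entry. At $t=0$ we have $D=\Delta$ and $f=0$. On a slightly smaller polydisc, Cauchy's estimates give

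$$
|D-\Delta|,\ |f|\le C|t|,\qquad|\partial_\Delta D-1|,\ |\partial_\Delta f|\le C|t|/\rho. \tag{13}
$$

For $|t|\le\rho^2$, the equation $D=0$ consequently has an analytic solution $\Delta_0(t)=O(t)$. The function $F(t)=f(t,\Delta_0(t))$ is analytic there and bounded by one. For real $t$ it is the tunnelling amplitude at the crossing.

Its expansion starts at second order, where each vertex flips one probe. If both vertices use bonds to the core, the intermediate states $|\downarrow,l,\downarrow\rangle$ and $|\uparrow,l,\uparrow\rangle$ have denominators $h_u+\omega_{nl}$ and $-(h_u+\omega_{lm})$. These reproduce Eq. (6). If a vertex uses a bond to a buffer, $O_1$ or $O_r$ is replaced by a multiple of the identity, and the commutator vanishes. Hence

$$
F(t)=F_2t^2+O(t^3),\qquad F_2=y_2y_3\sin^2\varphi\;T_{nm}(h_u). \tag{14}
$$

We cannot simply discard the higher orders, since $t$ is much larger than $J^r$. The following lemma, also proved in Appendix C, shows that they cannot cancel the leading term for most $t$.

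**Lemma 5.** *Let $\Phi$ be analytic with $|\Phi|\le1$ on the closed unit disc. If $\rho$ is sufficiently small, depending only on $\delta$, then $|\Phi(x)|\ge|\Phi(0)|^{1+\delta}$ on at least half of the interval $[\rho,2\rho]$.*

Apply this to $\Phi(x)=F(\rho^2x)/x^2$, for which $\Phi(0)=\rho^4F_2$. Since $\ln(1/\rho)\le Cr$, for small $J$ we obtain

$$
|F(t)|\ge\rho^2\big(\rho^4\sin^2\varphi\,J^{(1+\delta)r}\big)^{1+\delta}\ge J^{(1+3\delta)r} \tag{15}
$$

on at least half of $[\eta,2\eta]$.

Fix such a $t$ and let $|\Delta-\Delta_0|\le|F|$. By Eq. (13), the splitting $\omega=(D^2+4|f|^2)^{1/2}$ lies between $|F|$ and $3|F|$. The matrix element of $\sigma_v$ between the two eigenstates has modulus $2|f|/\omega+O(\rho^2)\ge1/2$. Integrating over this window gives

$$
\int dh_v\,\frac{|z|^2}{\omega}\ge\frac16 . \tag{16}
$$

The same amplitude controls $\Omega$ away from the crossing. Take $h_u\in\mathcal F_{nm}$ and $|\Delta|\ge1/2$. After removing an area $C4^\ell\rho$ from the $(h_u,h_v)$ plane, all gaps of the segment at $t=0$ are at least $\rho$. The two perturbed eigenstates are then analytic for $|t|\le\rho^2$, and first-order perturbation theory in the states gives

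$$
\omega z=t\,\langle1(t)|[V,\sigma_v]|2(t)\rangle=2F_2t^2+O(t^3). \tag{17}
$$

The leading term does not depend on $h_v$, and equals the gap at the crossing. For these pairs and at this order, we have thus recovered the relation $|z|=\Omega/|\omega|$ of Ref. [7].

The left side of Eq. (17) is analytic and bounded by a constant. Lemma 5 therefore applies again, and gives $\Omega\ge J^{(1+3\delta)r}$ for at least half of the values of $t$, with $1/3\le|\omega|\le4$.

## VI. Energy scales

We can now prove Theorem 1. Given $\epsilon$, let $r$ be the largest integer with $J^{(1+4\delta)r}\ge\epsilon$. For small $\epsilon$ we then have

$$
J^{2r}\le\epsilon\le J^{(1+3\delta)r}/8 .
$$

Place the segment so that $v=j$, which is possible with $K_0=K+2$.

The rest of the chain is arbitrary, and might even thermalise. The buffers protect the probe from it. In Appendix D we show that, on $\mathcal E$, the evolutions under the full chain and under the isolated segment obey

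$$
\|\sigma_v(\tau)-\sigma_v^{\rm seg}(\tau)\|\le Cb(1+\tau^2)J^{10r}.
$$

For a smooth, compactly supported filter $G$, Fourier transformation then gives

$$
\|G(\mathcal L)\sigma_v-G(\mathcal L^{\rm seg})\sigma_v\|\le CbJ^{10r}\big(\|G\|_1+\|G^{(4)}\|_1\big). \tag{18}
$$

*Avoided crossings.* Choose $G$ with $0\le G\le\mathbf 1_{|\omega|\ge\epsilon}/|\omega|$, equal to $1/|\omega|$ for $2\epsilon\le|\omega|\le1$, and with $\|G\|_1+\|G^{(4)}\|_1\le C\epsilon^{-4}$. Then

$$
\mathcal R_j\ge\big\langle2^{-L}\,\mathrm{Tr}[\sigma_vG(\mathcal L)\sigma_v]\big\rangle .
$$

The trace is nonnegative in every realisation. On $\mathcal E$, Eq. (18) lets us evaluate it in the isolated segment with an error below one.

There are at least $2^{(2-\delta)r}4^b$ choices of the pair $|1\rangle,|2\rangle$, and the segment has $2^\ell$ states. Different choices give different pairs of eigenstates, since each resonant plane is within $O(\rho^2)$ of the span of $|1\rangle$ and $|2\rangle$.

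By Eq. (2), the law of $(t,y_2,y_3,y_4)$ dominates the density $c\eta^{4a-1}$ on our range. For each pair we integrate over $h_v$ using Eq. (16), then over $t$, and then over $h_u$ and the $y_i$. The result is

$$
\mathcal R_j(\epsilon)\ge c\,\mathrm{Prob}(\mathcal E)\,\eta^{4a}\,2^{(1-\delta)r}-1. \tag{19}
$$

*Resonant energy scales.* Choose filters $0\le G_k\le1$ that are translates of one smooth bump of width $\rho/4$. They are supported in $|\omega|\ge1/4$, and at most three overlap at any point. At each point of $1/3\le|\omega|\le4$, at least one of them equals one.

Set $B_k=G_k(\mathcal L)\sigma_v$. Subadditivity and then concavity of $\min(1,x)$ give

$$
48\sum_{nm}\min\Big(1,\frac{\Omega_{j,nm}^2}{\epsilon^2}\Big)\ge\sum_{k,n}\min\Big(1,\frac{(B_kB_k^\dagger)_{nn}}{\epsilon^2}\Big)\ge\sum_k\mathrm{Tr}\min\Big(1,\frac{B_kB_k^\dagger}{\epsilon^2}\Big).
$$

The right side is at least the total number of singular values of the $B_k$ that reach $\epsilon$.

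For the parameters used in Eq. (17), all gaps of the isolated segment exceed $\rho/2$. Each $B_k^{\rm seg}$ then has at most one nonzero entry in each row and column, so its singular values are the moduli of its entries. Each pair from Eq. (17) supplies an entry of modulus at least $2\epsilon$. By Eq. (18), attaching the rest of the chain moves the singular values by at most $Cb\rho^{-4}J^{10r}\le\epsilon$. The same integration as before gives Eq. (19) for $\mathcal N_j$.

Finally, choose $a=\delta/[144(K+1)]$, so that $\eta^{4a}=2^{-72a\ell}\ge2^{-\delta r}$. For large $r$, both counts are then at least

$$
2^{(1-5\delta)r}\ge\epsilon^{-(1-10\delta)\ln2/\ln(1/J)} .
$$

Renaming $10\delta$ as $\delta$ completes the proof. ∎

The weight $c_g$ of the weak bonds enters only the prefactor of Eq. (19). Just four such bonds are needed, and their cost is small compared with the entropy of the core.

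## VII. Response to perturbations

The averaged spectral function $S(\omega)$ of $\sigma_j$ satisfies $\mathcal R_j(\epsilon)=\int_{|\omega|\ge\epsilon}d\omega\,S(\omega)/|\omega|$. Theorem 1 therefore excludes any bound $S(\omega)\le C|\omega|^{-\theta'}$ that is uniform in $L$ and has $\theta'<\theta$. In particular, it excludes the logarithmic behaviour expected of an Anderson insulator.

Now consider the fidelity susceptibility $\chi_{j,n}=\sum_{m:\,\omega_{nm}\ne0}|z_{j,nm}|^2/\omega_{nm}^2$. For $0<q<1/2$ and any $x>0$,

$$
\sum_{m:\ x\le|\omega_{nm}|<2x}|z_{j,nm}|^2\le\min(1,4x^2\chi_{j,n})\le(4x^2\chi_{j,n})^q .
$$

Divide by $x$, sum over $x=2^k\epsilon\le1$, and average over eigenstates and disorder. This gives $\mathcal R_j(\epsilon)\le1+C_q\,\epsilon^{2q-1}\langle\chi^q\rangle$, and so for small $\epsilon$

$$
\langle\chi^q\rangle\ge c_q\,\epsilon^{1-2q-\theta}. \tag{20}
$$

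At the centre of the chain we may take $\epsilon=J^{L/(3K_0)}$. Every moment with $q>(1-\theta)/2$ thus grows exponentially with $L$.

Poisson level statistics with independent matrix elements give $p_\chi\sim\chi^{-3/2}$ [18], whose moments are finite for all $q<1/2$. Equation (20) rules out this tail. The threshold $(1-\theta)/2$ is that of the distribution $\chi^{-(3-\theta)/2}$ proposed in Ref. [7]. In our construction the heavy tail comes from avoided crossings, which supports the argument made there that such a tail does not require the level attraction discussed in Ref. [19].

## VIII. Summary

We have proved that a nearest-neighbour random Ising chain has a power-law number of many-body resonances, uniformly in its length. The lower bound on the exponent agrees with the prediction of Ref. [7] to leading order at small $J$. It applies both to the quantities $|z_{j,nm}\omega_{nm}|$ and to the gaps of avoided crossings. The central result is Proposition 3, which shows that higher orders cannot cancel exponentially many long processes.

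Several questions remain open. We have not proved a matching upper bound on the counts, and our bounds are cumulative rather than pointwise in energy. The values of $a$ and $J$ required are not explicit. For strictly uniform bonds we have Proposition 3 and the mean-square bound in Eq. (12), but not Theorem 1. Extending the argument to the Floquet circuit simulated in Ref. [7] would need, among other things, a version of Lemma 2 for driven chains.

## Appendix A: Existence of localised blocks

Theorem 1 of Ref. [12] concerns chains of length $N$ with Hamiltonian

$$
H'=\sum_x\theta_x\sigma_x+\sum_x\kappa_x\sigma_x\sigma_{x+1}+\sum_I(\gamma/2)^{|I|}W_I .
$$

The $\theta_x$ are independent and uniform on $[0,1]$, and we may take $|\kappa_x|<1$. Each $W_I$ is a fixed Hermitian operator on the interval $I$, with $\|W_I\|\le1$.

The theorem provides absolute constants $c',c''>0$ such that the following holds for small $\gamma$, with probability at least $e^{-\gamma^{c'}N}$. There is a unitary $U'$ that diagonalises $H'$ in the $\sigma$ basis. For every $A$ supported on an interval, $U'^\dagger AU'=\sum_{d\ge0}A_d$, where $A_d$ is supported within distance $d$ of the interval and $\|A_d\|\le\gamma^{c''d}\|A\|$.

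To obtain our field distribution, insert an auxiliary spin after each physical spin. Set $\kappa=1/3$ within these pairs and $\kappa=0$ between them. Take $\gamma=2J^{1/3}$, and let the only nonzero $W_I$ be $\frac23g_jO_jO_{j+1}$, on intervals of three sites. The auxiliary spins are conserved. When they all point up, $H'$ equals $\frac23H$ plus a constant, with $h_j=1+3\theta_j$.

The fields on the auxiliary spins almost surely separate the spectra of different sectors. For an auxiliary site $x$, the matrix $U'^\dagger\sigma_xU'$ is therefore diagonal with entries $\pm1$. It is traceless and within $C\gamma^{c''}$ of an operator on $x$, so it equals $\pm\sigma_x$. After flipping labels we can take the plus sign. Restricting $U'$ to the all-up sector then gives a unitary $U$ for $H$ with the same locality bounds.

It remains to make $U$ close to the identity on each site. The three Pauli matrices at $j$ are mapped to within $C\gamma^{c''}$ of operators on $j$. These obey the Pauli algebra to the same accuracy, so they are within $C\gamma^{c''}$ of a rotated Pauli frame. Moreover,

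$$
0=[U^\dagger HU,\sigma_j]=\tfrac12h_j[U^\dagger\sigma_jU,\sigma_j]+O(\gamma^{c''}+J).
$$

Since $h_j\ge1$, the rotation nearly preserves the $z$ axis up to sign. We remove it by a spin flip and a rotation about $z$, both of which keep $U^\dagger HU$ diagonal. Absorbing $A_0-A$ into $A_1$ gives Lemma 2, with $c_1<\min(c''/3,1)$ and $c_2<\min(c'/3,1)$.

## Appendix B: Growth of the fractional moment

We derive Eq. (11). For $\mathcal T=\mathcal T_{j+1}\cdots\mathcal T_{j+k}$, iterating Eq. (10) gives

$$
\mu_{j+k}[\psi]=\mu_j[\mathcal T\psi]+o(1)\mu_j[1],\qquad\mathcal T\psi(\omega)=2^k\,\mathbb E\big[\Xi^p\,\psi(\omega+x)\big].
$$

Here $x$ is a sum of $k$ independent steps. The step at site $i$ equals $0$, $h_i$ or $-h_i$, with probabilities $\frac12,\frac14,\frac14$. The weight $\Xi$ is a product of $k$ factors $|\xi|$, and lies between $C_k^{-1}(1+|\omega|)^{-2k}$ and $C_k(1+|\omega|)^{-2k}$.

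With probability at least $1/8$, the sum $x$ has the sign opposite to $\omega$ and $1\le|x|\le4k$. In that case $|\omega+x|\le\max(|\omega|-1,4k)$.

Choose $p$ so that $[C_k(4k+2)^{2k}]^p\le2$, and set

$$
\lambda=2^{k-4},\qquad Y(\omega)=(1+|\omega|)^{-2kp},\qquad\psi_*(\omega)=e^{-\beta\max(|\omega|-4k,\,0)} .
$$

The preceding observations give $\mathcal T1\le32\lambda Y$. They also give $\mathcal T\psi_*\ge\lambda$ for $|\omega|\le4k+1$, and $\mathcal T\psi_*\ge\lambda Ye^\beta\psi_*$ otherwise.

Choose an integer $W\ge4k$ with $Y(W)\le1/128$. Then choose $\beta$ with $e^\beta\ge\max(1024,1/Y(W+1))$, and set $\Lambda=256/\psi_*(W)$. We have $\mathcal T\psi_*\ge\lambda\psi_*$ for $|\omega|\le W+1$, and $\psi_*\le1/(4\Lambda)$ outside this range. Therefore, for all $\omega$,

$$
\mathcal T\psi_*\ge\lambda\Big(\psi_*-\frac1{4\Lambda}\Big),\qquad\mathcal T1\le\lambda\Big(\frac14+\frac\Lambda8\psi_*\Big).
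$$

Suppose that $\mu_j[1]\le\Lambda\mu_j[\psi_*]$. For small $J$ it follows that

$$
\mu_{j+k}[\psi_*]\ge\tfrac12\lambda\,\mu_j[\psi_*],\qquad
\mu_{j+k}[1]\le\tfrac12\lambda\Lambda\,\mu_j[\psi_*]\le\Lambda\,\mu_{j+k}[\psi_*].
$$

The supposition thus propagates, and $\mu[\psi_*]$ grows by at least $2^{k-5}$ every $k$ sites.

To start the induction, note that $X=\sum_\alpha o_\alpha\sigma_1^\alpha/(i+\alpha h_1)$ up to mass $o(1)$. To the same accuracy, $S_1$ is a single-site matrix whose diagonal entries have modulus $2h_1\sin^2\varphi/(1+h_1^2)$. Its frequencies are at most $4+o(1)$. Hence $\mu_1[\psi_*]\ge c$ and $\mu_1[1]\le2\mu_1[\psi_*]$.

Stop the induction at a site $j$ with $W\le r-j<W+k$. There the mass in $|\omega|\le W+1$ is at least $\frac34\mu_j[\psi_*]$. Let $0\le\psi_0\le1$ be a Lipschitz function that equals one for $|\omega|\le2$ and vanishes for $|\omega|\ge5/2$.

From any $|\omega|\le W+1$ there is a path that ends in $|\omega|\le2$: step towards zero while $|\omega|>2$, and otherwise do not flip. So $\mathcal T_{j+1}\cdots\mathcal T_r\psi_0\ge c$ on that range. A bounded number of further applications of Eq. (10) gives $\mu_r[\psi_0]\ge c\,\mu_j[\psi_*]$, which proves Eq. (11).

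## Appendix C: Analytic estimates

Both arguments use standard potential theory [20].

*Proof of Lemma 4.* Since $|\omega_{nm}|\le5/2$, there is an interval $I$ of length $1/4$ such that $I$ and $I+\omega_{nm}$ both lie in $[1.1,3.9]$. Let $I'$ be its middle half. Choose $\Gamma<1/2$ so that, for every point of $I'+i\Gamma$, the Poisson kernel on the real axis gives $I$ weight at least $1-\delta/4$.

By Proposition 3, the function $\Theta=\ln(C^rJ^{r-1}/|T_{nm}|)$ is nonnegative and superharmonic for $\mathrm{Im}\,\nu\ge\Gamma$, and $\Theta(i)\le Cr$. Its Poisson average from $i$ over the line $\mathrm{Im}\,\nu=\Gamma$ is at most $\Theta(i)$. Some $\nu_1\in I'+i\Gamma$ therefore has $\Theta(\nu_1)\le Cr$.

Let $P$ be the Poisson kernel of $\nu_1$ on the real axis. The function $T_{nm}$ is rational with only real poles, so

$$
\int P\,\ln\frac1{|T_{nm}|}\le\ln\frac1{|T_{nm}(\nu_1)|}\le r\ln(1/J)+Cr .
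$$

Equation (6) has $2^{r+1}$ terms, each with a residue of modulus at most one. Hence $\int P\,|T_{nm}|^{1/2}\le C2^r$, and Jensen's inequality gives $\int P\ln^+|T_{nm}|\le Cr$. Together these give

$$
\int P\ln^+\frac1{|T_{nm}|}\le r\ln(1/J)+Cr .
$$

By Markov's inequality, the set where $|T_{nm}|<J^{(1+\delta)r}$ has weight at most $(1+o(1))/(1+\delta)\le1-\delta/2$. Its complement in $I$ has weight at least $\delta/4$, and so has Lebesgue measure at least $\pi\Gamma\delta/4$. ∎

*Proof of Lemma 5.* We may assume $0<|\Phi(0)|<1$. Suppose that $|\Phi|\le|\Phi(0)|^{1+\delta}$ on a closed set $E\subset[\rho,2\rho]$ with $|E|\ge\rho/2$. Define

$$
\Pi(z)=\frac1{|E|}\int_Edx\,\ln\left|\frac{1-xz}{z-x}\right| .
$$

This function is continuous, harmonic off $E$, and zero on the unit circle. It satisfies $\max\Pi\le\ln(1/\rho)+C$ and $\Pi(0)\ge\ln(1/2\rho)$. The maximum principle on the disc with $E$ removed gives

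$$
\ln|\Phi(0)|\le(1+\delta)\,\frac{\Pi(0)}{\max\Pi}\,\ln|\Phi(0)| .
$$

For small $\rho$ the coefficient on the right exceeds one. This is a contradiction, since $\ln|\Phi(0)|<0$. ∎

## Appendix D: Level spacings and buffers

*Probability of $\mathcal E$.* Fix the bonds. By Lemma 2, all three blocks are localised with probability at least $e^{-J^{c_2}\ell}$. Suppose that they are, and that two of their joint levels are closer than $\rho$. The two labels differ at some site $j$, so Eq. (5) and the Hellmann–Feynman formula give $|\partial\omega/\partial h_j|\ge1/2$.

Fix the other fields. The levels can be arranged into branches analytic in $h_j$ [17], and the derivative above is that of a difference of two branches, except at isolated points. Such a difference is an eigenvalue of $H\otimes1-1\otimes H$, which is linear in $h_j$ and has dimension at most $4^\ell$. Apart from finitely many values, it therefore takes any given value at most $4^\ell$ times.

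By a change of variables, the set of $h_j$ with $|\omega|<\rho$ and $|\partial\omega/\partial h_j|\ge1/2$ has measure at most $4\rho\,4^\ell$. Summing over pairs of branches and over sites gives a probability at most $4\ell\,16^\ell\rho=4\ell\,4^{-\ell}$. For small $J$ and large $r$,

$$
\mathrm{Prob}(\mathcal E)\ge2^{-\delta r}\big(e^{-J^{c_2}\ell}-4\ell\,4^{-\ell}\big)\ge2^{-2\delta r}.
$$

*Effect of the rest of the chain.* Work in the eigenbasis of one buffer, with its sites numbered $1,\dots,b$ away from the adjacent probe. Use Eq. (5) to truncate each term of the buffer Hamiltonian at distance $b/10$, and take its diagonal part. Truncate the two end operators $O_1$ and $O_b$ at the same distance. The total error is at most $CbJ^{c_1b/10}\le CbJ^{10r}$.

The diagonal terms that avoid the first $b/10+1$ sites commute with $\sigma_v$ and with all other terms of the truncated segment Hamiltonian. They therefore drop out of the evolution of $\sigma_v$. The remaining terms do not reach site $b/2$, so the evolved operator commutes with the truncated $O_b$. Undoing the truncation gives

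$$
\|[O_b,\sigma_v^{\rm seg}(\tau)]\|\le Cb(1+|\tau|)J^{10r}.
$$

The same bound holds for the other buffer. Duhamel's formula for the two bonds that join the segment to the rest of the chain now gives the estimate used in Sec. VI.
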